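\documentclass[11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand\defn[1]{{\bf #1}}
\newcommand\virt{^{\rm virt}}
\newcommand{\oM}{\overline M}
\newcommand{\cC}{{\mathcal{C}}}
\newcommand{\cO}{{\mathcal{O}}}
\newcommand{\bC}{{\mathbb{C}}}
\newcommand{\bP}{{\mathbb{P}}}
\newcommand{\bQ}{{\mathbb{Q}}}
\newcommand{\bk}{{\boldsymbol{k}}}
\newcommand{\bl}{{\boldsymbol{l}}}
\newcommand{\des}[2]{\Big\langle{#1}\Big\rangle^{V,\beta}_{g,#2}}

\title[Wall crossing by merging points]
{A short proof of the wall crossing formula for weighted
gravitational descendants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We give a short proof of the formula of Alexeev and Guy for the
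  change of the descendant invariants of weighted stable maps across a
  wall, for every genus and target. The change is annihilated by the
  first Chern class of one line bundle, and the formula follows by
  merging the marked points two at a time. About the virtual class we
  use only its compatibility with forgetting a point.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

In Hassett's moduli spaces of weighted curves \cite{Hassett}, each
marked point $s_i$ has a weight $a_i$, and several points may coincide
if their total weight is at most $1$. Alexeev--Guy \cite{AG} and
Bayer--Manin \cite{BayerManin} constructed the corresponding spaces
$\oM_{g,A}(V,\beta)$ of maps to a projective variety $V$. When the
weights decrease through a simple wall, exactly one new set $\sigma$ of
points is allowed to collide. The main theorem of Alexeev and Guy
\cite[Thm.~7.2]{AG} says that each gravitational descendant then
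changes, up to sign, by a single descendant in which the points of
$\sigma$ have become one point.

In this paper, we prove their theorem as follows. Take two indices in
$\sigma$, say $1$ and $2$, and consider the line bundle
\[
  L=s_1^*\cO(s_2-s_1).
\]
It is the same on the two sides of the wall, because $s_2-s_1$ has
degree zero on the component that gets collapsed. It is trivial on the
divisor $D=\{s_1=s_2\}$, and the change in any monomial in the psi
classes is supported on this divisor. Hence $c_1(L)=\psi_1+D$
annihilates the change. So we can trade a factor $\psi_1$ for $-D$,
that is, for merging two points. This gives a simple wall crossing with
a smaller $\sigma$, and we conclude by induction.

Section~\ref{sec:moduli} contains the definitions. In
Section~\ref{sec:merging} we intersect the virtual class with $D$, and
in Section~\ref{sec:wall} we carry out the induction, obtaining the
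formula in the Chow group. Section~\ref{sec:zero} extends it to zero
weights. From the theory of weighted maps we assume only what is needed
to state the theorem, namely the construction of the moduli stacks and
of the reduction morphisms.

\medskip
We now compare this with earlier work. The proof in \cite{AG}
identifies the reduction morphism with a blowup, finds its exceptional
divisor and the normal bundle of its center, compares the psi classes
by a discrepancy computation, splits the virtual class along the
exceptional divisor, and sums the resulting Segre classes. For curves,
Chou and Lee \cite[Lemmas 1.2, 1.3]{ChouLee} do the computation with
the self-intersection formula for the boundary divisor and a binomial
identity. Also for curves, Blankers and Cavalieri \cite[Thm.~3.6]{BC}
obtain a formula for cycles by multiplying decorated boundary strata,
and Yang \cite{Yang} adapts the formulas of \cite{AG,BC} to graphically
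stable spaces. Zhou \cite{Zhou} proves wall crossing formulas between
light and heavy points in Landau--Ginzburg theory by constructing a
proper master space and applying virtual localization. The proof below
needs no blowup, master space or splitting axiom, and there is no sum
to evaluate.

Its ingredients have familiar sources. The relation $(\psi_1+D)D=0$ is
the self-intersection formula for a section, which also underlies the
string equation \cite{Witten}. The invariance of $L$ is a variant of
Knudsen's lemma on dualizing sheaves under contraction
\cite[Lemma~1.6]{Knudsen}. Compatibility with merging points is among
the properties of the virtual classes of Bayer and Manin
\cite[\S4]{BayerManin}; we include a direct proof. What is new, to our
knowledge, is the use of $L$ to turn the wall crossing into a
recursion.

\section{Weighted stable maps and reduction morphisms}
\label{sec:moduli}

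Fix a smooth projective variety $V$ over a field, a genus $g$ and a
curve class $\beta$.

\begin{definition}
  A \defn{weight data} is a tuple $A=(a_1,\dotsc,a_n)\in[0,1]^n$; if
  $\beta=0$ we require $2g-2+\sum a_i>0$. It is \defn{positive} if all
  $a_i>0$, and $A\ge B$ means that $a_i\ge b_i$ for all $i$. We put
  $a(I)=\sum_{i\in I}a_i$. The sets $I$ with $a(I)\le1$ form a
  simplicial complex $\Delta_A$, with $\dim I=|I|-1$.
\end{definition}

\begin{definition}\label{defn:stable}
  A map $f:(C,s_1,\dotsc,s_n)\to V$ from a connected proper nodal
  curve is \defn{$A$-stable} if
  \begin{enumerate}
  \item the total weight is at most $1$ at each smooth point and is $0$
    at each node;
  \item $\omega_C(\sum a_is_i)$ has positive degree on each component
    on which $f$ is constant.
  \end{enumerate}
\end{definition}

Stability is an open condition in families. The $A$-stable maps of
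genus $g$ and class $\beta$ form a proper stack
$\oM_A=\oM_{g,A}(V,\beta)$; see \cite[Thm.~1.9]{AG},
\cite[\S1]{BayerManin}. We denote its universal curve by $\cC_A$ and
its evaluation morphisms by $\nu_i=f\circ s_i$.

A \defn{contraction} $c:C\to C'$ is a morphism of families of nodal
curves, respecting the sections and the maps to $V$, which on each
geometric fiber successively collapses $\bP^1$'s meeting the rest of
the curve in one or two points. Thus a nontrivial fiber of $c$ is a
tree of $\bP^1$'s, attached at one point if it lies over a smooth point
and at two points if it lies over a node. We recall three standard
facts.

\begin{enumerate}
\item[(C1)] $Rc_*\cO_C=\cO_{C'}$. In particular, $c$ is determined by
  the components it collapses, and is an isomorphism away from them.
\item[(C2)] If a line bundle $G$ on $C$ has degree zero on every
  collapsed component, then $c_*G$ is a line bundle and $G=c^*c_*G$.
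\item[(C3)] If $A\ge B$, every $A$-stable family has a unique
  contraction onto a $B$-stable family. This defines the
  \defn{reduction morphism} $\oM_A\to\oM_B$.
\end{enumerate}

The first two are clear on geometric fibers, and extend to families by
cohomology and base change \cite[Cor.~1.5]{Knudsen}. The third is the
construction of the reduction morphism (\cite[Thm.~4.1]{Hassett},
\cite[\S1]{BayerManin}, \cite[Thm.~3.1]{AG}): one collapses components
violating \ref{defn:stable}(2) for $B$ until none is left. The order is
irrelevant, since a collapse never raises the degree on another
component. Any contraction with a $B$-stable target arises in this way.
Indeed, its trees have $B$-weight at most $1$ over smooth points and
$0$ over nodes, so the procedure removes them starting from their ends.
By uniqueness, a composition of reductions is a reduction.

Chow groups have rational coefficients. As in \cite{AG}, we use those
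of \cite{Kresch}, since in small characteristic $\oM_A$ may be only an
Artin stack with finite stabilizers. The morphism
$\pi:\oM_{(1^n)}\to\oM_{(1^{n-1})}$ forgetting any one point is the
universal curve \cite{BehrendManin}, and the usual virtual classes
satisfy
\begin{equation}\label{eq:forget}
  [\oM_{(1^n)}]\virt=\pi^*[\oM_{(1^{n-1})}]\virt
\end{equation}
by \cite[Axiom IV]{Behrend}. We use no other property of these classes.

\begin{definition}[{\cite[Defs.~5.1, 6.1, 6.2]{AG}}]
  \label{defn:descendants}
  The \defn{virtual class} $[\oM_A]\virt$ is the pushforward of
  $[\oM_{(1^n)}]\virt$ under reduction. The \defn{psi classes} are
  $\psi_i=c_1(s_i^*\omega_{\cC_A/\oM_A})$. For $\bk=(k_1,\dotsc,k_n)$
  we put
  \[
    \Psi_A(\bk)=\prod_i\psi_i^{k_i}\cap[\oM_A]\virt,
  \]
  and $\Psi_A(\bk)=0$ if some $k_i<0$. For $\gamma_i\in A^*(V,\bQ)$, or
  $\gamma_i\in H^*(V,\bQ)$ over $\bC$, the \defn{descendants} are
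  \[
    \des{\prod_i\tau_{k_i}(\gamma_i)}{A}
    =\int\prod_i\nu_i^*\gamma_i\cap\Psi_A(\bk).
  \]
  Odd classes are reordered with the usual signs.
\end{definition}

Note that every reduction morphism pushes the virtual class forward to
the virtual class. If $a_i>0$, then $s_i$ is a Cartier divisor on
$\cC_A$, and $\psi_i=c_1(s_i^*\cO(-s_i))$. For $a_i=0$, see
Remark~\ref{rem:psi-zero}.

\section{Merging two points = intersecting with a divisor}
\label{sec:merging}

\begin{definition}
  For a nonempty $\sigma\in\Delta_A$, the \defn{merged weight data}
  $A_\sigma$ has one point of weight $a(\sigma)$ in place of the points
  of $\sigma$. Repeating this point gives a closed embedding
  $\iota_\sigma:\oM_{A_\sigma}\to\oM_A$ onto the locus where the
  sections $s_i$, $i\in\sigma$, are equal. For $\sigma=\{1,2\}$ we
  write simply $A'$ and $\iota$.
\end{definition}

The embedding $\iota_\sigma$ does not change the curve, so for
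$i\in\sigma$ it pulls $\psi_i$ and $\nu_i$ back to those of the merged
point, and it preserves the others. By (C3), it commutes with
reductions. For positive $A$, we set $D=c_1(s_1^*\cO(s_2))$, so that
\begin{equation}\label{eq:L}
  \psi_1+D=c_1(L),\qquad L=s_1^*\cO(s_2-s_1).
\end{equation}

\begin{lemma}[Merging Lemma]\label{lem:merge}
  Let $A$ be positive. Then $D\cap[\oM_A]\virt$ equals
  $\iota_*[\oM_{A'}]\virt$ if $a_1+a_2\le1$, and is zero otherwise.
\end{lemma}

\begin{proof}
  If $a_1+a_2>1$, the two sections are disjoint. Otherwise, move the
  weight of $s_1$ to $s_2$, and let $B=(0,a_1+a_2,a_3,\dotsc,a_n)$. A
  point of weight zero is unconstrained, so $\oM_B$ is the universal
  curve $\pi':\cC_{A'}\to\oM_{A'}$. The locus
  $Z=\{s_1=s_2\}\simeq\oM_{A'}$ is a section of $\pi'$ in its smooth
  locus, hence a Cartier divisor. The reduction to $\oM_B$ is the
  composition
  \[
    \oM_{(1^n)}=\cC_{(1^{n-1})}\xrightarrow{\ c\ }
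    \oM_{(1^{n-1})}\times_{\oM_{A'}}\cC_{A'}\longrightarrow\cC_{A'}.
  \]
  Over any integral base, a contraction takes the fundamental cycle of
  its source to that of its target. So $c_*$ commutes with flat
  pullback from $\oM_{(1^{n-1})}$, and \eqref{eq:forget} gives
  $[\oM_B]\virt=\pi'^*[\oM_{A'}]\virt$. The intersection of this class
  with the section $Z$ is $[\oM_{A'}]\virt$.

  Now let $U$ be the stack of maps which are stable for both $A$ and
  $B$. It is open in $\oM_A$ and in $\oM_B$, and in each of them it
  contains the whole locus $Z=\{s_1=s_2\}$. Thus $Z$ is a Cartier
  divisor on $\oM_A$ too, of class $D$. By the uniqueness in (C3), the
  reductions from $\oM_{(1^n)}$ to $\oM_A$ and to $\oM_B$ have the same
  preimage of $U$ and agree on it. Hence $[\oM_A]\virt$ and
  $[\oM_B]\virt$ have the same restriction to $U$, and so the same
  intersection with $Z$ in $A_*(Z)$.
\end{proof}

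\section{Wall crossing formula}
\label{sec:wall}

\begin{definition}
  A pair $A^+\ge A$ is a \defn{simple wall crossing} if
  $\Delta_A\setminus\Delta_{A^+}$ consists of one simplex $\sigma$. We
  denote the complement of $\sigma$ by $J$ and the reduction by
  $\rho:\oM_{A^+}\to\oM_A$, and we put
  \[
    A_J=\big(1,(a_j)_{j\in J}\big),\qquad
    k_\sigma=\sum_{i\in\sigma}k_i-\dim\sigma,\qquad
    \gamma_\sigma=\prod_{i\in\sigma}\gamma_i.
  \]
\end{definition}

Necessarily $|\sigma|\ge2$, all proper faces of $\sigma$ lie in
$\Delta_{A^+}$, and $\sigma$ is maximal in $\Delta_A$.

\begin{theorem}[Alexeev--Guy]\label{thm:main}
  For every simple wall crossing and all $k_i\ge0$, one has
  \begin{equation}\label{eq:cycles}
    \rho_*\Psi_{A^+}(\bk)-\Psi_A(\bk)=(-1)^{\dim\sigma+1}\,
    \iota_{\sigma*}\Psi_{A_\sigma}\big(k_\sigma,(k_j)_{j\in J}\big)
  \end{equation}
  in $A_*(\oM_A)$. Consequently,
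  \begin{multline}\label{eq:numbers}
    \des{\prod_{i=1}^n\tau_{k_i}(\gamma_i)}{A^+}
    =\des{\prod_{i=1}^n\tau_{k_i}(\gamma_i)}{A}\\
    +(-1)^{\dim\sigma+1}
    \des{\tau_{k_\sigma}(\gamma_\sigma)
      \prod_{j\in J}\tau_{k_j}(\gamma_j)}{A_J}.
  \end{multline}
\end{theorem}

The proof rests on the following list of things that do not change
across the wall. Objects on $\oM_{A^+}$ carry a superscript $+$.

\begin{lemma}\label{lem:unchanged}
  Assume that $A$ is positive and $1,2\in\sigma$, and let
  $Z=\{s_1=s_2\}\subset\oM_A$. Then
  \begin{enumerate}
  \item $\psi_j^+=\rho^*\psi_j$ for $j\in J$;
  \item over $\oM_A\setminus Z$, one has $\psi_i^+=\rho^*\psi_i$ for
    all $i$;
  \item $L^+\simeq\rho^*L$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Let $T$ be a nontrivial geometric fiber of the contraction
  $c:\cC_{A^+}\to\rho^*\cC_A$. If $T$ lay over a node, it would carry
  no marked points, contrary to $A^+$-stability. So $T$ is attached at
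  one point, and has a component $E$ meeting the rest of the curve only
  once. The points on $E$ have $A^+$-weight $>1$ and $A$-weight $\le1$,
  so they are exactly the points of $\sigma$. Since $\sigma$ is maximal
  in $\Delta_A$, there are no other marked points on $T$. Thus $c$ is
  an isomorphism near $s_j^+$ for $j\in J$, and also over
  $\oM_A\setminus Z$. This proves (1) and (2).

  Since $s_1^+$ and $s_2^+$ both lie on $E$, their difference has
  degree zero on each collapsed component. By (C2), there is a line
  bundle $F$ with
  \[
    \cO(-s_1^+)\simeq\cO(-s_2^+)\otimes c^*F.
  \]
  As $c_*\cO=\cO$ and $s_i=c\circ s_i^+$, the ideals of the sections
  satisfy $c_*\cO(-s_i^+)=\cO(-s_i)$. So applying $c_*$ gives
  $F\simeq\cO(s_2-s_1)$. Therefore
  $\cO(s_2^+-s_1^+)\simeq c^*\cO(s_2-s_1)$, and restricting to $s_1^+$
  gives (3).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
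  Here we assume that $A$ is positive. Denote the left side of
  \eqref{eq:cycles} by $W(\bk)$. We use induction on $|\sigma|$.

  If $k_i=0$ for all $i\in\sigma$, then $W(\bk)=0$ by
  Lemma~\ref{lem:unchanged}(1) and the projection formula. The right
  side vanishes too, because $k_\sigma<0$. Otherwise, number the points
  so that $1,2\in\sigma$ and $k_1>0$, and put
  \[
    \bl=(k_1-1,k_2,\dotsc,k_n),\qquad
    \bk'=(k_1+k_2-1,k_3,\dotsc,k_n).
  \]

  By Lemma~\ref{lem:unchanged}(2) and the projection formula, $W(\bl)$
  restricts to zero on $\oM_A\setminus Z$. By excision, it is the
  pushforward of a class on $Z$. But $L$ is trivial on $Z$, where
  $s_1=s_2$. Hence
  \begin{equation}\label{eq:kill}
    c_1(L)\cap W(\bl)=0.
  \end{equation}
  On the other hand, \eqref{eq:L} and Lemma~\ref{lem:merge} give
  \[
    c_1(L)\cap\Psi_A(\bl)=\Psi_A(\bk)+\iota_*\Psi_{A'}(\bk').
  \]
  The same formula holds for $A^+$, without the last term if
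  $\sigma=\{1,2\}$. Since $L^+\simeq\rho^*L$, the projection formula
  turns \eqref{eq:kill} into
  \[
    W(\bk)=
    \begin{cases}
      \iota_*\Psi_{A'}(\bk') & \text{if }|\sigma|=2,\\[2pt]
      -\iota_*\big(\rho'_*\Psi_{(A^+)'}(\bk')-\Psi_{A'}(\bk')\big)
      & \text{if }|\sigma|>2,
    \end{cases}
  \]
  where $\rho':\oM_{(A^+)'}\to\oM_{A'}$ is the reduction.

  The first line is \eqref{eq:cycles} for $|\sigma|=2$. For the second,
  note that the faces of a merged complex correspond to the original
  faces containing both or neither of $1,2$. So $(A^+)'\ge A'$ is a
  simple wall crossing, whose simplex $\sigma'$ is $\sigma$ with $1$
  and $2$ identified. We have
  \[
    \dim\sigma'=\dim\sigma-1,\qquad k'_{\sigma'}=k_\sigma,\qquad
    (A')_{\sigma'}=A_\sigma,\qquad
    \iota\circ\iota_{\sigma'}=\iota_\sigma,
  \]
  and \eqref{eq:cycles} follows from the induction hypothesis.

  Integrating $\prod\nu_i^*\gamma_i$ over \eqref{eq:cycles} gives
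  \eqref{eq:numbers} with $A_\sigma$ in place of $A_J$. In the
  normalization of \cite[Def.~4.3]{AG}, $A$ is positive and
  $a(\sigma)=1$, so $A_\sigma=A_J$ and we are done. The next section
  removes this normalization.
\end{proof}

\begin{remark}
  The proof applies to any system of Chow classes on the stacks
  $\oM_{(1^n)}$ which satisfies \eqref{eq:forget} for every forgotten
  point. For example, \eqref{eq:cycles} remains true if one starts from
  their ordinary fundamental cycles, however singular the stacks are.
\end{remark}

\section{Zero weights}
\label{sec:zero}

\begin{lemma}[{cf.\ \cite[Thm.~5.6]{AG}}]\label{lem:chamber}
  Suppose that $\widetilde B\ge B$ and
  $\Delta_{\widetilde B}=\Delta_B$. Then the reduction
  $\oM_{\widetilde B}\to\oM_B$ pulls each $\psi_i$ back to $\psi_i$,
  and so pushes $\Psi_{\widetilde B}(\bk)$ forward to $\Psi_B(\bk)$.
\end{lemma}

\begin{proof}
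  Let $c:C\to C'$ be the contraction. It collapses no component meeting
  the rest of $C$ only once, since the points on such a component would
  form a face of $\Delta_B$ but not of $\Delta_{\widetilde B}$. So its
  nontrivial fibers are chains over nodes, and $\omega_C$ has degree
  zero on their components. By (C2), $\omega_C=c^*c_*\omega_C$. By (C1)
  and duality, $c_*\omega_C=\omega_{C'}$.
\end{proof}

\begin{remark}\label{rem:psi-zero}
  In \cite[Def.~5.1]{AG}, the psi class of a point of weight $0$ is
  pulled back from the universal curve, viewed as a moduli space in
  which that point has a small positive weight. By the lemma, this
  agrees with Definition~\ref{defn:descendants}.
\end{remark}

\begin{proof}[End of the proof of Theorem~\ref{thm:main}]
  The weight data $A^+$ is always positive: if $a_i^+=0$, then adding
  $i$ to $\sigma$ or deleting it from $\sigma$ would give a second new
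  face. Replacing $A$ by $(1-\delta)A$ for a small $\delta>0$ changes
  neither $\Delta_A$ nor the stacks $\oM_A$ and $\oM_{A_\sigma}$. After
  this, for $0<\epsilon\ll\delta$ the weight data
  $\widetilde A=A+\epsilon A^+$ is positive, lies between $A$ and
  $A^+$, and has the same complex as $A$. We have proved
  \eqref{eq:cycles} for $A^+\ge\widetilde A$. Push it forward to
  $\oM_A$, and apply Lemma~\ref{lem:chamber} to $\widetilde A\ge A$ and
  $\widetilde A_\sigma\ge A_\sigma$. This gives \eqref{eq:cycles} for
  $A^+\ge A$.

  Finally, $A_J\ge A_\sigma$ have the same complex because $\sigma$ is
  maximal in $\Delta_A$. By Lemma~\ref{lem:chamber} they have the same
  descendants, so \eqref{eq:cycles} implies \eqref{eq:numbers}.
\end{proof}

\end{document}
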